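\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tL}{\widetilde{\cL}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
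\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Positive $\mu$-invariants at Supersingular Primes over
$\Z_p$-extensions of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve that is supersingular at $p \geq 5$.
Iovita and Pollack \cite{IP} described the growth of its Selmer groups
along a $\Zp$-extension of a number field in which $p$ splits
completely, in terms of invariants $\mu^\pm$ and $\lambda^\pm$.  We show
that $\mu^+$ and $\mu^-$ can be arbitrarily large for a fixed curve,
even though the mod $p$ representation is surjective and every Tamagawa
number is prime to $p$ throughout the tower.  The examples come from a
general theorem that converts unbounded Selmer corank over a quadratic
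extension into a positive $\mu$-invariant over an extension of degree
$p$.
\end{abstract}

\section{Introduction}

The growth of Tate-Shafarevich groups at a supersingular prime has a
local part and a global part.  This was discovered for the cyclotomic
$\Zp$-extension of $\Q$ in \cite{Kurihara}, \cite{PR}, \cite{Kobayashi}
and \cite{Pollack}.  Iovita and Pollack \cite{IP} extended it to a
$\Zp$-extension $K_\infty/K$ when $p$ splits completely in $K$ and the
primes over $p$ are totally ramified in $K_\infty$.  Suppose that the
Selmer groups $S_n$ of $E$ over the layers $K_n$ have bounded corank.
Their Theorem 7.15 then gives, for large $n$,
\begin{equation}
\label{eqn:growth}
\ord_p \#(S_n/S_{n-1}) = [K:\Q] \cdot q_n + \mu^{\ve} \cdot
(p^n-p^{n-1}) + O(n),
\end{equation}
where $\ve=(-1)^n$ and $q_n = \lfloor p^n/(p+1) \rfloor$.  The first
term comes from the formal group and the second is global.  For $K=\Q$
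the invariants $\mu^\pm$ are conjectured to vanish (see \cite{PR} and
\cite{Pollack}), and the recent preprint \cite{largep} proves this for
all but finitely many $p$.  The subject of this paper is whether the
formal group also accounts for the main term of (\ref{eqn:growth}) in
other towers.

Two sources of positive $\mu$-invariants are familiar.  One is the
reducibility of $E[p]$, as in \cite{Mazur} and \cite{Drinen}; it cannot
occur here, since $E[p]$ is irreducible over $\Qp$.  The other is a
prime that splits completely in the tower and whose Tamagawa number is
divisible by $p$.  This is the analogue of Iwasawa's construction
\cite{Iwasawa} for class groups.  Pollack and Weston \cite{PW} showed,
under mild hypotheses, that such primes explain the whole
$\mu$-invariant in the definite anticyclotomic case.  One might
therefore expect $\mu^\pm$ to vanish whenever the mod $p$ representation
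is surjective and the Tamagawa numbers are prime to $p$.

We show that this expectation is false.  Start with a tower
$k_\infty/k$ in which the coranks are bounded, and a quadratic extension
$M/k$ over which they are not.  We construct extensions $K/k$ of degree
$p$ over which the coranks are again bounded, but for which $\mu^\pm$ is
at least the $\Lambda$-corank of the plus/minus Selmer group over
$Mk_\infty$ (see Theorem \ref{thm:main}).  The Galois closure of $K/k$
is dihedral and contains $M$.

The reason is a congruence.  The quadratic character of $M/k$ does not
occur in the permutation representation of $K/k$, but it is a
composition factor of that representation modulo $p$.  In section
\ref{section:lower}, we use global duality to show that this makes the
$p$-torsion of the Selmer groups over $K$ large.  The principle that
rank on one side of a congruence produces elements of a Tate-Shafarevich
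group on the other is that of visibility \cite{CM}.

The larger part of the work, done in section \ref{section:bounded}, is
to keep the coranks over $K$ bounded.  We follow the method of Mazur and
Rubin (\cite{MR07}, \cite{MR18}), in which a Selmer group is altered by
twisting with a character of order $p$ ramified at chosen primes.  In
our examples a parity obstruction prevents that method from making the
mod $p$ Selmer group vanish.  We therefore work one order deeper.  The
Selmer group carries a symmetric height pairing modulo $p$, and we first
enlarge the group and then cut it down until this pairing is
non-degenerate (see Proposition \ref{prop:kill}).

In section \ref{section:main}, we combine these results and apply them
to anticyclotomic towers.  For a fixed curve we obtain fields $K$ of
arbitrarily large degree with $\mu^\pm \geq [K:\Q]/2p$ (see Corollary
\ref{cor:ac}).  For instance, $X_0(14)$ has positive $\mu^+$ and $\mu^-$
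at $p=5$ over infinitely many fields of degree $10$.

The central problems left open by \cite{IP} are not solved here.  We do
not prove that the coranks are bounded in any tower given in advance,
and we do not decide whether $\mu^\pm$ vanish in cyclotomic towers.  In
our examples we obtain only lower bounds for $\mu^\pm$.

\section{Preliminaries}

Throughout, $E/\Q$ is an elliptic curve of conductor $N$ and $p \geq 5$
is a prime of good supersingular reduction, so that $a_p=0$.  Let $F$ be
a number field with a $\Zp$-extension $F_\infty = \cup_n F_n$.  Fix a
generator $\gamma$ of $\Gamma=\Gal(F_\infty/F)$ and put
$$
\Lambda = \Zp[[\Gamma]], \quad \Gamma_n = \Gamma^{p^n}, \quad
\omega_n = \gamma^{p^n}-1, \quad \Phi_n = \omega_n/\omega_{n-1}.
$$
A finite extension $F'$ of $F$ will always be given the tower
$F'_\infty = F'F_\infty$.  We consider four hypotheses on $F$, of which
the first two are those of \cite{IP}.
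\begin{itemize}
\item {\bf Hypothesis S} (for splitting): $p$ splits completely in $F$,
and each prime over $p$ is totally ramified in $F_\infty$.
\item {\bf Hypothesis B} (for bounded): the $\Zp$-corank of
$\Sel(E[p^\infty]/F_n)$ is bounded.
\item {\bf Hypothesis I} (for image): $G_F \to \Aut(E[p])$ is
surjective.
\item {\bf Hypothesis T} (for Tamagawa): $p \nmid \Tam(E/F)$.
\end{itemize}

\begin{lemma}
\label{lemma:hyp}
Assume (S) for $F$.  Let $L/F$ be a finite Galois extension such that
$p$ splits completely in $L$, and let $F \subseteq F' \subseteq L$.
\begin{enumerate}
\item $L \cap F_\infty = F$, and $F'$ satisfies (S).
\item If $L/F$ is solvable and $F$ satisfies (I), then
$G_{L_\infty} \to \Aut(E[p])$ is surjective.
\item If $L$ satisfies (T), then so does every $F'_n$.  In this case,
for a finite place $w \nmid p$, the image of $E(F'_{n,w})$ in
$H^1(F'_{n,w},E[p])$ is the unramified subgroup.
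\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the behavior of the primes over $p$.  For
the second, $L_\infty \cap F(E[p])$ is solvable over $F$, and so lies in
$F(\mu_p)$ because $\SL_2(\Fp)$ is perfect.  Its degree is then prime to
$p$, so it lies in $L$.  The primes over $p$ are both split and totally
ramified in it, and hence it equals $F$.

Since $p \geq 5$, a Tamagawa number is divisible by $p$ exactly when the
reduction is split multiplicative and $p$ divides the valuation of
$j(E)$.  Thus (T) passes to subfields, and to Galois extensions of odd
degree that are unramified at the bad primes.  When (T) holds, every
class in $E(F'_{n,w})/p$ is represented by a point with nonsingular
reduction.  Such a point becomes divisible by $p$ in an unramified
extension.  So the Kummer image is contained in the unramified subgroup,
and both have order $\#E(F'_{n,w})[p]$.
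\end{proof}

\subsection{Plus/minus Selmer groups}

Assume (S).  For $w \mid p$, let $\hE^+(F_{n,w})$ consist of the points
of the formal group whose trace to $F_{m,w}$ is defined over $F_{m-1,w}$
for all odd $m$ with $1 \leq m \leq n$.  Define $\hE^-(F_{n,w})$ in the
same way using even $m$.  The group $\Sel^\pm(F_n)$ consists of the
classes in $\Sel(E[p^\infty]/F_n)$ that lie in
$\hE^\pm(F_{n,w}) \otimes \Qp/\Zp$ at each $w \mid p$.  Let
$\Sel^\pm(F_\infty)$ be the direct limit and $X^\pm(F)$ its Pontryagin
dual, and set
$$
r^\pm(F) = \rk_\Lambda X^\pm(F).
$$
When $r^+(F)=r^-(F)=0$ we write $\mu^\pm(F)$ for the $\mu$-invariant of
$X^\pm(F)$.  By \cite[Proposition 6.9]{IP}, these are the invariants in
(\ref{eqn:growth}).  Note that $E(F_{\infty,w})[p]=0$ for $w \mid p$,
since $E(\Qp)[p]=0$.

\begin{thm}[Iovita--Pollack]
\label{thm:IP}
Assume (S).
\begin{enumerate}
\item For $w \mid p$, the subgroup
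$H^\pm_w = \varinjlim \hE^\pm(F_{n,w}) \otimes \Qp/\Zp$ of
$H^1(F_{\infty,w},E[p^\infty])$ has Pontryagin dual isomorphic to
$\Lambda$.
\item For $n \geq 1$ and $\ve=(-1)^n$, the map
$\Sel^\ve(F_n)[\Phi_n] \to \Sel^\ve(F_\infty)[\Phi_n]$ is injective with
finite cokernel.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is dual to \cite[Proposition 4.16]{IP}.  The second
follows from \cite[Theorem 6.8]{IP}, which is the same statement for a
multiple of $\Phi_n$.
\end{proof}

For $n \geq 1$, denote the jump in corank at the $n$-th layer by
$$
j_n(F) = \cork_{\Zp} \Sel(E[p^\infty]/F_n) -
\cork_{\Zp} \Sel(E[p^\infty]/F_{n-1}).
$$

\begin{lemma}
\label{lemma:jump}
Assume (S) and let $\ve=(-1)^n$.  Then
$j_n(F) \geq r^\ve(F) \cdot (p^n-p^{n-1})$, with equality for large $n$.
In particular, the following are equivalent: (B) holds;
$r^+(F)=r^-(F)=0$; and $j_m(F)=j_{m+1}(F)=0$ for some $m \geq 1$.
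\end{lemma}

\begin{proof}
The number $j_n(F)$ is the corank of $\Sel(E[p^\infty]/F_n)[\Phi_n]$.  A
local point killed by $\Phi_n$ has trace zero, and so belongs to
$\hE^\ve(F_{n,w})$.  Hence the divisible part of this group lies in
$\Sel^\ve(F_n)$.  By Theorem \ref{thm:IP}, $j_n(F)$ is the $\Zp$-rank of
$X^\ve(F)/\Phi_n X^\ve(F)$.  Now apply the structure theory of
$\Lambda$-modules.
\end{proof}

\subsection{Duality}

Let $U$ be a finite $\Fp[G_F]$-module and $U^D=\Hom(U,\mu_p)$.  Suppose
we are given subspaces $\cL_v \subseteq H^1(F_v,U)$, almost all equal to
the unramified subspace.  Let $H^1_{\cL}(U)$ be the group of global
classes lying in every $\cL_v$.  Let $H^1_{\cL^\perp}(U^D)$ be defined
by the annihilators of the $\cL_v$ under local Tate duality.  At a
finite place $v \nmid p$, the unramified subspace has dimension
$\dim H^0(F_v,U)$, and its annihilator is the unramified subspace for
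$U^D$.

\begin{thm}[Poitou--Tate, Greenberg--Wiles]~
\label{thm:PT}
\begin{enumerate}
\item If $H^0(F,U)=H^0(F,U^D)=0$, then
$$
\dim H^1_{\cL}(U) - \dim H^1_{\cL^\perp}(U^D) =
\sum_v \left( \dim \cL_v - \dim H^0(F_v,U) \right).
$$
\item The image of $H^1(F,U)$ in $\bigoplus_v H^1(F_v,U)/\cL_v$ is the
annihilator of $H^1_{\cL^\perp}(U^D)$.
\item The everywhere locally trivial subgroups of $H^2(F,U)$ and
$H^1(F,U^D)$ are dual to each other.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Chapter VIII, Sections 6 and 7]{NSW}.
\end{proof}

\section{Selmer groups modulo $p$}
\label{section:lower}

In this section, $k$ satisfies (S) and $L/k$ is a finite Galois
extension with group $G$.  We assume that $p$ splits completely in $L$
and that $L$ satisfies (T).  Fix a sign $\ve$.  Our goal is the
following bound.

\begin{thm}
\label{thm:lower}
Suppose that $G$ is dihedral of order $2p$.  Let $M/k$ be the quadratic
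subextension of $L/k$ and let $K/k$ be a subextension of degree $p$.
Then for all $n \geq 0$,
$$
\dim_{\Fp} X^\ve(K)/(p,\omega_n) X^\ve(K) \geq
\left( r^\ve(M)-r^\ve(k) \right) \cdot p^n.
$$
\end{thm}

To prove it, we attach a Selmer group to every mod $p$ representation of
$G$.  For $w \mid p$, let $\cL_{n,w} \subseteq H^1(k_{n,w},E[p])$ be the
inverse image of $H^\ve_w$.  As $E(k_{\infty,w})[p]=0$, we have
$$
H^1(k_{n,w},E[p]) \cong H^1(k_{\infty,w},E[p^\infty])[p]^{\Gamma_n}.
$$
By Theorem \ref{thm:IP}, $\cL_{n,w}$ is therefore dual to
$\Lambda/(p,\omega_n)$ and has dimension $p^n$.

\begin{defn}
For a finite $\Fp[G]$-module $Y$, let $\cS_n(Y)$ be the group of classes
in $H^1(k_n,E[p] \otimes Y)$ that are unramified away from $p$ and lie
in $\cL_{n,w} \otimes Y$ at each $w \mid p$.  Define $\cS_n^\perp(Y)$ in
the same way, with $\cL_{n,w}$ replaced by its annihilator.
\end{defn}

The condition at $p$ makes sense because the decomposition groups there
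act trivially on $Y$.

\begin{prop}
\label{prop:subquotient}
If $Y'$ is a subquotient of $Y$, then
$\dim \cS_n(Y) \geq \dim \cS_n(Y')$.
\end{prop}

\begin{proof}
For every $Y$ we have $H^0(k_n,E[p] \otimes Y)=0$, since this already
holds at a prime over $p$.  Hence the functors $\cS_n$ and $\cS_n^\perp$
both preserve injections.

Let $Y^*$ be the linear dual of $Y$, and apply part (1) of Theorem
\ref{thm:PT} to $E[p] \otimes Y$.  The finite places away from $p$
contribute zero.  The places over $p$ contribute $[k_n:\Q] \dim Y$ in
total.  A complex place contributes $-2\dim Y$.  A real place
contributes $-\dim Y$, because complex conjugation has eigenvalues $1$
and $-1$ on $E[p]$.  The sum is zero, and so
$$
\dim \cS_n(Y) = \dim \cS_n^\perp(Y^*).
$$
Now write $Y'$ as a quotient of a submodule $Y_1$ of $Y$.  Then $Y'^*$
is a submodule of $Y_1^*$, and
$$
\dim \cS_n(Y) \geq \dim \cS_n(Y_1) = \dim \cS_n^\perp(Y_1^*)
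\geq \dim \cS_n^\perp(Y'^*) = \dim \cS_n(Y'). \qedhere
$$
\end{proof}

\begin{lemma}
\label{lemma:perm}
If $H$ is a subgroup of $G$ and $F=L^H$, then $\cS_n(\Fp[G/H])$ is dual
to $X^\ve(F)/(p,\omega_n)X^\ve(F)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma and the vanishing of $E(F_\infty)[p]$,
$$
H^1(k_n,E[p] \otimes \Fp[G/H]) \cong H^1(F_n,E[p]) \cong
H^1(F_\infty,E[p^\infty])[p]^{\Gamma_n}.
$$
We must check that $\cS_n(\Fp[G/H])$ corresponds to
$\Sel^\ve(F_\infty)[p]^{\Gamma_n}$.  The conditions at $p$ agree by
definition.  Away from $p$, Shapiro's isomorphism identifies the
unramified classes.  Since $F_\infty/F_n$ is unramified there, a class
is unramified over $F_n$ if and only if it is so over a higher layer.
By Lemma \ref{lemma:hyp}, this is the Kummer condition at every layer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H=\Gal(L/K)$ and let $\eta$ be the character of $M/k$.  Identify
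$G/H$ with $\Fp$ so that $G$ acts by the maps $x \mapsto \pm x+b$.  Then
$\Fp[G/H]$ is the space of $\Fp$-valued functions on $\Fp$.  The affine
functions form a submodule, whose quotient by the constants is
$\Fp(\eta)$.  Proposition \ref{prop:subquotient} gives
$$
\dim \cS_n(\Fp[G/H]) \geq \dim \cS_n(\Fp(\eta)).
$$
Decompose $X^\ve(M) = X^\ve(k) \oplus X'$ under $\Gal(M/k)$.  By Lemma
\ref{lemma:perm} for $M$, the group $\cS_n(\Fp(\eta))$ is dual to
$X'/(p,\omega_n)X'$.  Its dimension is thus at least
$p^n \cdot \rk_\Lambda X'$.  The same lemma for $K$ completes the proof.
\end{proof}

\section{Bounded coranks in dihedral extensions}
\label{section:bounded}

Theorem \ref{thm:lower} says something about $\mu^\pm(K)$ only if
$X^\pm(K)$ is torsion.  In this section we arrange that it is.

\begin{thm}
\label{thm:bounded}
Assume (S), (B) and (I) for $k$.  Let $M/k$ be a quadratic extension
such that $p$ splits completely in $M$.  There are infinitely many
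dihedral extensions $L/k$ of degree $2p$ containing $M$ such that
\begin{enumerate}
\item every prime of $M$ dividing $Np$ splits completely in $L$;
\item the subextensions $K/k$ of degree $p$ satisfy (B).
\end{enumerate}
\end{thm}

We fix the following notation for the proof.  Let $\eta$ be the
character of $M/k$, and let $E'/k$ be the twist of $E$ by $\eta$.  Let
$\Sigma$ consist of the infinite places of $k$, the primes dividing
$Np$, and the primes ramified in $M$.  Using (B), choose $m \geq 2$ with
$$
j_m(k)=j_{m+1}(k)=0,
$$
and choose characters $\chi_m$ and $\chi_{m+1}$ of $\Gamma$ of orders
$p^m$ and $p^{m+1}$.  Put $\Omega = M_{m+1}(E[p])$.  By Lemma
\ref{lemma:hyp},
\begin{equation}
\label{eqn:product}
\Gal(\Omega/k) \cong \Aut(E[p]) \times \Gal(M/k) \times
\Gal(k_{m+1}/k).
\end{equation}
In particular, $E[p]$ and $E'[p]$ are absolutely irreducible and are not
isomorphic.  The central element $(-1,1,1)$ acts on both by $-1$.  Hence
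a non-zero class in $H^1(k,E[p])$ or $H^1(k,E'[p])$ restricts to a
non-zero homomorphism on $G_\Omega$.

\subsection{A height pairing modulo $p$}

Let $i$ run over the four pairs $(A,\chi)$ with $A \in \{E,E'\}$ and
$\chi \in \{\chi_m,\chi_{m+1}\}$.  For such a pair, let $\cO$ be the
ring generated over $\Zp$ by the values of $\chi$.  It has the
uniformizer $\varpi=\chi(\gamma)-1$.  Set
$$
T_i = T_pA \otimes \cO(\chi), \qquad W_i = T_i/\varpi T_i = A[p],
\qquad \tW_i = T_i/\varpi^2 T_i.
$$
We omit the index $i$ while it is fixed.  Write
$R=\cO/\varpi^2 = \Fp[t]/(t^2)$, where $t$ is the image of $\varpi$.
There is an exact sequence
\begin{equation}
\label{eqn:ext}
0 \longrightarrow W \stackrel{t}{\longrightarrow} \tW
\longrightarrow W \longrightarrow 0.
\end{equation}
It does not split, since the element $(1,1,\gamma)$ of
(\ref{eqn:product}) acts trivially on $W$ and by $1+t$ on $\tW$.

Let $a \mapsto \bar{a}$ be the involution of $\cO$ that inverts the
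$p$-power roots of unity.  On $R$ it sends $t$ to $-t$.  If $e$ is the
Weil pairing, then $(x \otimes a, y \otimes b) \mapsto e(x,y) a\bar{b}$
is a perfect Galois equivariant pairing $T \times T \to \cO(1)$.  It
induces local pairings $\langle~,~\rangle_v$ on $H^1(k_v,W)$ and on
$H^1(k_v,\tW)$, with values in $\Fp$ and in $R$.  The first of these is
symmetric.  If $x \in H^1(k_v,W)$ and $\tilde{y} \in H^1(k_v,\tW)$ has
reduction $y$, then
\begin{equation}
\label{eqn:signs}
\langle tx,\tilde{y} \rangle_v = t \langle x,y \rangle_v
\quad \text{and} \quad
\langle \tilde{y},tx \rangle_v = -t \langle y,x \rangle_v.
\end{equation}

Let $H^1_f(k_v,T)$ be the inverse image of the Bloch--Kato subspace of
$H^1(k_v,T \otimes \Qp)$.  Let $\cL_v$ and $\tL_v$ be its images in
$H^1(k_v,W)$ and $H^1(k_v,\tW)$.  For $v \notin \Sigma$ these are the
unramified subgroups.  For all $v$, they have the following properties.
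\begin{itemize}
\item[(L1)] $\tL_v$ surjects onto $\cL_v$, and $tx \in \tL_v$ if and
only if $x \in \cL_v$.
\item[(L2)] $\cL_v$ is its own annihilator, and $\tL_v$ is isotropic.
\end{itemize}
Property (L1) holds because $H^1(k_v,T)/H^1_f(k_v,T)$ is torsion free.
Property (L2) is local duality for $H^1_f$; see \cite[Sections 1.3 and
1.4]{Rubin}.

\begin{defn}
A prime $v \notin \Sigma$ of $k$ is {\it special} if it splits
completely in $M_{m+1}$ and its Frobenius acts on $E[p]$ as a
non-trivial unipotent element.
\end{defn}

Let $v$ be special, so that its norm is $1$ modulo $p$.  Then
$W^v=H^0(k_v,W)$ is a line and $H^1(k_v,W)$ is a plane.  The kernel of
$H^1(k_v,W^v) \to H^1(k_v,W)$ is the unramified line.  The image is
therefore a ramified line $\cT_v$, which is isotropic because the Weil
pairing vanishes on $W^v$.  Thus $\cL_v$ and $\cT_v$ are the two
isotropic lines of $H^1(k_v,W)$.  Since $\chi$ is trivial at $v$, we
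have $H^1(k_v,\tW) = H^1(k_v,W) \otimes R$.  The pair
$(\cT_v,\cT_v \otimes R)$ again satisfies (L1) and (L2).

For a finite set $Q$ of special primes, replace $(\cL_v,\tL_v)$ by
$(\cT_v,\cT_v \otimes R)$ at each $v \in Q$.  Denote the resulting
Selmer groups by
$$
S(Q) \subseteq H^1(k,W) \quad \text{and} \quad
\tS(Q) \subseteq H^1(k,\tW),
$$
and let $D(Q) \subseteq S(Q)$ be the image of $\tS(Q)$.  The next lemma
is a mod $p$ version of the construction of $p$-adic heights from a
Bockstein map (compare \cite[Chapter 11]{Nekovar06}).

\begin{lemma}
\label{lemma:pairing}
There is a symmetric bilinear form $h_Q$ on $S(Q)$ with radical $D(Q)$.
If $c,c' \in S(Q)$ are trivial at a special prime $v \notin Q$, then
$h_{Q \cup \{v\}}(c,c')=h_Q(c,c')$.
\end{lemma}

\begin{proof}
In this proof, $\cL_v$ and $\tL_v$ denote the conditions modified at
$Q$.  Let $c \in S(Q)$.  By (L1), the obstruction in $H^2(k,W)$ to
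lifting $c$ to $H^1(k,\tW)$ is everywhere locally trivial.  An
everywhere locally trivial class in $H^1(k,W)$ vanishes on $G_\Omega$ by
Chebotarev's theorem, and so is zero.  Part (3) of Theorem \ref{thm:PT}
then shows that $c$ has a lift $\tc$.

For each $v$, write $\tc_v = \ell_v + t x_v$ with $\ell_v \in \tL_v$.
By (L1), $x_v$ is determined modulo $\cL_v$, and we may take $x_v=0$ for
almost all $v$.  Define
$$
h_Q(c,c') = \sum_v \langle x_v, c'_v \rangle_v.
$$
By the reciprocity law, this does not depend on $\tc$.  The last
assertion of the lemma follows from the formula, as the term at $v$
vanishes and the other terms are unchanged.

By part (2) of Theorem \ref{thm:PT}, $h_Q(c,\cdot)$ vanishes if and only
if some $x \in H^1(k,W)$ is congruent to $x_v$ modulo $\cL_v$ for all
$v$.  This says that $\tc - tx \in \tS(Q)$.  So the left kernel is
$D(Q)$.

Finally, lift $c'$ to $\tc'$ and write $\tc'_v=\ell'_v+tx'_v$.
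Reciprocity, (L2) and (\ref{eqn:signs}) give
$$
0 = \sum_v \langle \ell_v+tx_v, \ell'_v+tx'_v \rangle_v
= t \left( h_Q(c,c') - h_Q(c',c) \right),
$$
which proves the symmetry.
\end{proof}

\subsection{Adding special primes}

We now show that the four forms can be made non-degenerate at the same
time.

\begin{prop}
\label{prop:kill}
There is a finite set $Q$ of special primes such that $D_i(Q)=0$ for all
four indices $i$.
\end{prop}

The proof uses two lemmas.  The first describes the effect of one new
prime, and the second supplies the primes.

\begin{lemma}
\label{lemma:moves}
Let $v \notin Q$ be special and put $Q'=Q \cup \{v\}$.
\begin{enumerate}
\item If $\loc_v S(Q) \neq 0$, then $S(Q')$ is the kernel of $\loc_v$ on
$S(Q)$, and $h_{Q'}$ is the restriction of $h_Q$.
\item If $\loc_v S(Q)=0$, then $S(Q)$ is a hyperplane in $S(Q')$ and
$\dim D(Q') \leq \dim D(Q)+1$.
\item If $\loc_v S(Q)=0$ and $\loc_v \tS(Q) \neq 0$, then
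$\dim D(Q') = \dim D(Q)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^v$ be the Selmer group obtained from $S(Q)$ by dropping the
condition at $v$.  By global duality, $\loc_v S^v$ is its own
annihilator, and so it is either $\cL_v$ or $\cT_v$.  In the first case
$S(Q)=S^v$, and $S(Q')$ is the kernel of $\loc_v$ on this group.  In the
second case $S(Q')=S^v$, and $S(Q)$ is that kernel.  Lemma
\ref{lemma:pairing} now gives part (1).  It also gives part (2), since
there $D(Q') \cap S(Q) \subseteq D(Q)$.

For part (3), write $S(Q')=S(Q) \oplus \Fp b$, so that $b_v$ spans
$\cT_v$.  Take $\tc \in \tS(Q)$ with $\tc_v \neq 0$, and let
$c \in D(Q)$ be its reduction.  As $c_v=0$, we have $\tc_v=tx_v$ with
$x_v$ a non-zero unramified class.  Computing with the lift $\tc$ gives
$$
h_{Q'}(c,b) = \langle x_v,b_v \rangle_v \neq 0.
$$
On the other hand, $c$ is orthogonal to $S(Q)$.  So the radical of
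$h_{Q'}$ is contained in $S(Q)$.  It is therefore the kernel of the
non-zero functional $h_{Q'}(\cdot,b)$ on $D(Q)$.
\end{proof}

\begin{lemma}
\label{lemma:cheb}
Let $H \subseteq H^1(k,E[p])$ and $H' \subseteq H^1(k,E'[p])$ be finite
subspaces.
\begin{enumerate}
\item Given functionals $\phi$ on $H$ and $\phi'$ on $H'$, there are
infinitely many special $v$ such that the kernels of $\loc_v$ on $H$ and
$H'$ are $\ker \phi$ and $\ker \phi'$.
\item Suppose that for some of the four indices $i$ we are given a class
$\tc_i \in H^1(k,\tW_i)$ whose reduction is a non-zero element of $H$ or
$H'$.  Then there are infinitely many special $v$ such that $\loc_v$
kills $H$ and $H'$, but kills none of the $\tc_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $H$ and $H'$ by spaces of cocycles, and consider the
evaluation map
$$
G_\Omega \longrightarrow Z=\Hom(H,E[p]) \oplus \Hom(H',E'[p]).
$$
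Its image is a $G_k$-submodule.  The modules $E[p]$ and $E'[p]$ are
absolutely irreducible and distinct, and restriction to $G_\Omega$ is
injective on $H$ and $H'$.  Hence the map is surjective.

Choose $\tau \in G_k$ that fixes $M_{m+1}$ and is a non-trivial
unipotent on $E[p]$.  Let $g \in G_\Omega$.  By Chebotarev's theorem,
infinitely many primes $v$ have Frobenius $g\tau$ in a finite Galois
extension that contains $\Omega$ and through which all our cocycles
factor.  Almost all of them are special.  At such a prime, a class $c$
with values in $U$ is trivial if and only if $c(g\tau)=c(g)+c(\tau)$
vanishes in $U/(\tau-1)U$.  For $U=E[p]$ or $E'[p]$ this quotient is a
line, and part (1) follows from the surjectivity above.

For part (2), multiply $\tau$ by an element of $G_\Omega$ so that
$c(\tau)=0$ for all $c$ in $H$ and $H'$.  Let $G_0$ be the kernel of
$G_\Omega \to Z$.  The restriction of $\tc_i$ to $G_\Omega$ is an
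equivariant homomorphism whose image surjects onto $W_i$.  If it
vanished on $G_0$, this image would be a quotient of the semisimple
module $Z$, and (\ref{eqn:ext}) would split.  So $\tc_i(G_0)$ is a
non-zero submodule of $tW_i$, and hence equals $tW_i$.

It follows that the $g \in G_0$ with $\tc_i(g\tau) \in (\tau-1)\tW_i$
lie in a single coset of a subgroup of index $p$.  Since $p \geq 5$,
four such cosets do not cover $G_0$.  Any $g$ outside them yields the
required primes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kill}]
Given $Q$, let $H$ be the sum of the two groups $S_i(Q)$ with $A=E$, and
let $H'$ be the sum of the two with $A=E'$.  For each $i$ with
$D_i(Q) \neq 0$, choose $\tc_i \in \tS_i(Q)$ with non-zero reduction.
Adjoin to $Q$ a prime given by part (2) of Lemma \ref{lemma:cheb}.  By
Lemma \ref{lemma:moves}, every $S_i$ gains a dimension and every
non-zero $D_i$ loses one.  A group $D_i$ that was zero now has dimension
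at most one.  Starting from the empty set and repeating, we reach a set
$Q$ with
$$
S_i(Q) \neq 0 \quad \text{and} \quad \dim D_i(Q) \leq 1
\quad \text{for all } i.
$$

For each $i$ we now define a non-zero form $f_i$, of degree one or two,
on the dual space of $S_i(Q)$.  If $D_i(Q)$ is a line spanned by $c$,
put $f_i(\phi)=\phi(c)$.  If $D_i(Q)=0$, write $\phi=h_Q(s,\cdot)$ and
put $f_i(\phi)=h_Q(s,s)$.  This quadratic form is non-zero because $h_Q$
is symmetric and $S_i(Q) \neq 0$.  In both cases, $f_i(\phi) \neq 0$
implies that $\phi \neq 0$ and that $h_Q$ is non-degenerate on
$\ker \phi$.

Form $H$ and $H'$ for this set $Q$.  The product of the two $f_i$ with
$A=E$ is a non-zero polynomial of degree at most $4$ on the dual of $H$.
As $p>4$, it is non-zero at some $\phi$.  Choose $\phi'$ on $H'$ in the
same way, and adjoin a prime given by part (1) of Lemma
\ref{lemma:cheb}.  By part (1) of Lemma \ref{lemma:moves}, all four
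forms become non-degenerate.
\end{proof}

\subsection{Construction of the extension}

Fix $Q$ as in Proposition \ref{prop:kill}.  Call a prime
$v \notin \Sigma$ {\it silent} if it splits completely in $M(\mu_p)$ and
its Frobenius acts on $E[p]$ by $-1$.  There are infinitely many such
primes.  At each of them $H^1(k_v,W_i)$ vanishes, and hence so does
$H^1(k_v,\tW_i)$.

\begin{lemma}
\label{lemma:field}
Let $v_0$ be a silent prime.  There is a cyclic extension $L/M$ of
degree $p$, dihedral over $k$, that is split at the places over $\Sigma$
and ramified at those over $Q \cup \{v_0\}$.  Any other place at which
it ramifies lies over a silent prime.
\end{lemma}

\begin{proof}
Let $\Sigma'=\Sigma \cup Q \cup \{v_0\}$.  Let $y$ be a non-zero class
in $H^1(k,\mu_p \otimes \eta)$ that is unramified outside $\Sigma'$;
there are finitely many of these.  The class $y$ cuts out an extension
of $M(\mu_p)$ of degree $p$.  This extension is disjoint from $M(E[p])$
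over $M(\mu_p)$, because $\SL_2(\Fp)$ is perfect.  So $y$ is locally
non-trivial at some silent prime outside $\Sigma'$.  Choose one such
prime for each $y$, and call the resulting set $Q_0$.

By part (2) of Theorem \ref{thm:PT}, the classes in $H^1(k,\Fp(\eta))$
that are unramified outside $\Sigma' \cup Q_0$ surject onto
$\bigoplus_{v \in \Sigma'} H^1(k_v,\Fp(\eta))$.  At the primes of
$Q \cup \{v_0\}$, the character $\eta$ is trivial and the norm is $1$
modulo $p$, so ramified local classes exist.  Choose a global class that
is trivial on $\Sigma$ and ramified on $Q \cup \{v_0\}$.  Its
restriction to $G_M$ cuts out $L$.
\end{proof}

\begin{prop}
\label{prop:vanish}
Let $L$ be as in Lemma \ref{lemma:field}, let $\psi$ be a non-trivial
character of $\Gal(L/M)$, and let $\chi \in \{\chi_m,\chi_{m+1}\}$.
Then the Bloch--Kato Selmer group $H^1_f(M,V_pE \otimes \chi\psi)$
vanishes.
\end{prop}

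\begin{proof}
Put $T_\psi=T_pE \otimes \cO(\chi\psi)$ and $V_\psi=T_\psi \otimes \Qp$,
and let $i=(E,\chi)$ and $i'=(E',\chi)$.  Write $\pi=\zeta_p-1$.  As
$m \geq 2$, $\pi$ is divisible by $\varpi^2$, and so
$T_\psi/\varpi^2T_\psi \cong \tW_i$ as $G_M$-modules.

Suppose that the Selmer group is non-zero.  Then $H^1_f(M,T_\psi)$
contains a class $z$ whose reduction modulo $\varpi$ is non-zero.
Consider the image of $z$ in
$$
H^1(M,\tW_i) = H^1(k,\tW_i) \oplus H^1(k,\tW_{i'}).
$$
We claim that it lies in $\tS_i(Q) \oplus \tS_{i'}(Q)$.  This will
contradict $D_i(Q)=D_{i'}(Q)=0$.

If $v \in \Sigma$, then $\psi$ is trivial at the places over $v$.  Hence
$$
\bigoplus_{w \mid v} H^1_f(M_w,T_\psi) = H^1_f(k_v,T_i) \oplus
H^1_f(k_v,T_{i'}),
$$
and the condition at $v$ holds.  If $v \notin \Sigma$ is unramified in
$L$, then $z$ is unramified at the places over $v$, as required.  At a
silent prime there is nothing to check.

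It remains to consider a place $w$ over $v \in Q$.  Here $M_w=k_v$ and
$\chi$ is trivial.  Inertia acts on $V_\psi$ through the non-trivial
character $\psi$, so $H^1(M_w,V_\psi)=0$.  Thus $z_w$ is the coboundary
of an invariant element of $V_\psi/T_\psi$.  Being fixed by inertia,
this element is killed by $\pi$.  The invariants of $T_\psi/\pi T_\psi$
are $W^v \otimes \cO/\pi$.  So the element has the form
$x \otimes a/\pi$, where $a \in \cO$ and $x \in T_pE$ lifts a generator
of $W^v$.  For $\sigma \in G_{M_w}$ we have $\sigma x \equiv x$ modulo
$p$, and $p/\pi$ is divisible by $\varpi^2$.  Therefore
$$
z_w(\sigma) \equiv x \otimes a \, \frac{\psi(\sigma)-1}{\pi}
\pmod{\varpi^2}.
$$
This cocycle takes values in $W^v \otimes R$.  Its class thus lies in
$\cT_v \otimes R$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Take $L$ as in Lemma \ref{lemma:field}.  It satisfies part (1), and
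varying $v_0$ gives infinitely many such fields.  The permutation
representation of $K/k$ is the sum of the trivial representation and the
representations induced from the non-trivial characters $\psi$ of
$\Gal(L/M)$, taken up to inversion.  The characters of $\Gamma$ of order
$p^n$ are conjugate over $\Qp$.  So for $n=m$ and $n=m+1$,
$$
j_n(K) = j_n(k) + \sum_\psi \dim_{\Qp}
H^1_f(M,V_pE \otimes \chi_n\psi).
$$
This is zero by the choice of $m$ and Proposition \ref{prop:vanish}.  By
Lemma \ref{lemma:jump}, $K$ satisfies (B).
\end{proof}

\section{Positive $\mu$-invariants}
\label{section:main}

\subsection{From coranks to $\mu$-invariants}

\begin{thm}
\label{thm:main}
Let $k_\infty/k$ be a $\Zp$-extension satisfying (S), (B) and (I).  Let
$M/k$ be a quadratic extension such that $p$ splits completely in $M$
and $M$ satisfies (T).  Then there are infinitely many extensions $K/k$
of degree $p$ for which the tower $K_\infty=Kk_\infty$ has the following
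properties.
\begin{enumerate}
\item Hypotheses (S) and (B) hold.
\item $G_{K_\infty} \to \Aut(E[p])$ is surjective.
\item $p \nmid \Tam(E/K_n)$ for all $n$.
\item $\mu^+(K) \geq r^+(M)$ and $\mu^-(K) \geq r^-(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $L$ and $K$ from Theorem \ref{thm:bounded}.  Since $L=KM$, there
are infinitely many $K$, and each satisfies (B).  The primes over $Np$
split completely in $L/M$, so $p$ splits completely in $L$ and $L$
satisfies (T).  Lemma \ref{lemma:hyp} now gives the rest of the first
three parts.

By Lemma \ref{lemma:jump}, $X^\pm(K)$ is torsion and $r^\pm(k)=0$.
Letting $n$ grow in Theorem \ref{thm:lower} shows that
$X^\pm(K)/pX^\pm(K)$ has rank at least $r^\pm(M)$ over
$\Lambda/p\Lambda$.  For a torsion module, this rank is the number of
summands $\Lambda/p^e$ in the associated elementary module.  It is
therefore at most $\mu^\pm(K)$.
\end{proof}

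\begin{remark}
The theorem also applies to cyclotomic towers.  Suppose one knew that
$\mu^\pm=0$ in every cyclotomic tower satisfying (S), (B), (I) and (T).
Then (B) would pass from any such field $k$ to every quadratic extension
satisfying (S) and (T).  So even this conditional form of the
$\mu=0$ conjecture would bound Selmer coranks over non-abelian fields.
\end{remark}

\subsection{Anticyclotomic consequences}

To apply Theorem \ref{thm:main}, we need a quadratic extension that
destroys (B).  A change of root number provides one.  Let $k_0$ be an
imaginary quadratic field with discriminant $\Delta$ and quadratic
character $\theta$, and suppose that $p$ splits in $k_0$.  We give $k_0$
its anticyclotomic $\Zp$-extension.  In what follows, $\chi$ denotes a
finite order character of the Galois group of this tower.

\begin{thm}
\label{thm:known}
Let $A/\Q$ be an elliptic curve whose conductor $N_A$ is prime to
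$p\Delta$, and suppose that $G_{k_0} \to \Aut(A[p])$ is surjective.
\begin{enumerate}
\item If $\theta(-N_A)=1$, then $H^1_f(k_0,V_pA \otimes \chi)=0$ for all
but finitely many $\chi$.
\item If $\theta(-N_A)=-1$, then $H^1_f(k_0,V_pA \otimes \chi) \neq 0$
for all $\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
The root number of $L(A/k_0,\chi,s)$ is $\theta(-N_A)$.  When it is $1$,
Cornut and Vatsal \cite{CV} show that $L(A/k_0,\chi,1) \neq 0$ for some
$\chi$ of each sufficiently large order.  By Galois conjugation, this
holds for all $\chi$ of that order.  The Selmer group then vanishes by
the theorem of Bertolini and Darmon, in the form proved in
\cite{Nekovar12}.  When the root number is $-1$, the Selmer group has
odd dimension over the coefficient field.  This is the $p$-parity
theorem of \cite{DD} for orthogonal twists, applied to the dihedral
extension of $\Q$ cut out by $\chi$.
\end{proof}

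\begin{cor}
\label{cor:ac}
Assume that
\begin{enumerate}
\item $p$ splits in $k_0$ and does not divide its class number;
\item $\Delta$ is prime to $N$, $\theta(-N)=1$, and some prime $\ell$ of
multiplicative reduction is inert in $k_0$;
\item $p \nmid \ord_q j(E)$ for every prime $q$ with $\ord_q j(E)<0$.
\end{enumerate}
Then for every $s \geq 0$ there are infinitely many number fields $K$ of
degree $2^{s+1}p$ with a $\Zp$-extension that satisfies parts (1), (2)
and (3) of Theorem \ref{thm:main} and has
$$
\mu^+(K) \geq 2^s \quad \text{and} \quad \mu^-(K) \geq 2^s.
$$
\end{cor}

\begin{proof}
By the first assumption, $k_0$ satisfies (S).  The image of $G_\Q$ in
$\Aut(E[p])$ is irreducible because $p$ is supersingular.  It contains
an element of order $p$ coming from inertia at $\ell$.  So it contains
$\SL_2(\Fp)$, and (I) holds over $\Q$.

Choose distinct primes $q_1,\dots,q_s \equiv 1 \pmod{4p}$ not dividing
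$N\Delta$.  Put $F=\Q(\sqrt{q_1},\dots,\sqrt{q_s})$ and $k=k_0F$.
Choose a quadratic Dirichlet character $\eta$ with $\eta(p)=1$ that is
ramified at $\ell$ and at no other prime dividing
$N\Delta q_1 \cdots q_s$.  Let $M/k$ be the quadratic extension that it
defines.  Then $p$ splits completely in $M$, so by Lemma
\ref{lemma:hyp} the field $k$ satisfies (S) and (I).  The ramification
indices of $M/\Q$ are powers of $2$, so $M$ satisfies (T) by the third
assumption.

Let $\delta$ be one of the $2^s$ characters of $\Gal(F/\Q)$.  The
conductor of the twist $E^\delta$ is $N$ times a square, and that of
$E^{\delta\eta}$ is $N/\ell$ times a square.  Both are prime to
$p\Delta$, and both twists have surjective mod $p$ representation over
$k_0$.  Since $\theta(\ell)=-1$, part (1) of Theorem \ref{thm:known}
applies to every $E^\delta$, and part (2) applies to every
$E^{\delta\eta}$.

The first of these facts shows that $k$ satisfies (B).  The second shows
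that $j_n(M) \geq 2^s(p^n-p^{n-1})$ for all $n \geq 1$, so that
$r^\pm(M) \geq 2^s$ by Lemma \ref{lemma:jump}.  The corollary now
follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Take $E=X_0(14)$ and $p=5$, so that $a_5=0$ and the minimal discriminant
is $-2^6 7^3$.  The field $k_0=\Q(\sqrt{-19})$ has class number one, the
primes $5$ and $7$ split in it, and $2$ is inert.  Corollary
\ref{cor:ac} applies with $\ell=2$.  For $s=0$ one may take
$M=\Q(\sqrt{-19},\sqrt{-1})$, and the resulting fields $K$ have degree
$10$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CV} C. Cornut and V. Vatsal, Nontriviality of Rankin--Selberg
$L$-functions and CM points, in {\it $L$-functions and Galois
representations}, London Math. Soc. Lecture Note Ser. 320 (2007).

\bibitem{CM} J. Cremona and B. Mazur, Visualizing elements in the
Shafarevich--Tate group, {\it Experiment. Math.} 9 (2000).

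\bibitem{DD} T. Dokchitser and V. Dokchitser, Regulator constants and
the parity conjecture, {\it Invent. Math.} 178 (2009).

\bibitem{Drinen} M. Drinen, Finite submodules and Iwasawa
$\mu$-invariants, {\it J. Number Theory} 93 (2002).

\bibitem{IP} A. Iovita and R. Pollack, Iwasawa theory of elliptic curves
at supersingular primes over $\Zp$-extensions of number fields, {\it J.
Reine Angew. Math.} 598 (2006).  Numbering refers to the arXiv version
of November 2004.

\bibitem{Iwasawa} K. Iwasawa, On the $\mu$-invariants of
$\Z_l$-extensions, in {\it Number theory, algebraic geometry and
commutative algebra}, Kinokuniya, 1973.

\bibitem{Kobayashi} S. Kobayashi, Iwasawa theory for elliptic curves at
supersingular primes, {\it Invent. Math.} 152 (2003).

\bibitem{Kurihara} M. Kurihara, On the Tate Shafarevich groups over
cyclotomic fields of an elliptic curve with supersingular reduction I,
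{\it Invent. Math.} 149 (2002).

\bibitem{Mazur} B. Mazur, Rational points of abelian varieties with
values in towers of number fields, {\it Invent. Math.} 18 (1972).

\bibitem{MR07} B. Mazur and K. Rubin, Finding large Selmer rank via an
arithmetic theory of local constants, {\it Ann. of Math.} 166 (2007).

\bibitem{MR18} B. Mazur and K. Rubin, Diophantine stability, {\it Amer.
J. Math.} 140 (2018).

\bibitem{Nekovar06} J. Nekov\'a\v{r}, {\it Selmer complexes},
Ast\'erisque 310 (2006).

\bibitem{Nekovar12} J. Nekov\'a\v{r}, Level raising and anticyclotomic
Selmer groups for Hilbert modular forms of weight two, {\it Canad. J.
Math.} 64 (2012).

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, {\it Cohomology
of number fields}, second edition, Springer, 2008.

\bibitem{PR} B. Perrin-Riou, Arithm\'etique des courbes elliptiques \`a
r\'eduction supersinguli\`ere en $p$, {\it Experiment. Math.} 12 (2003).

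\bibitem{Pollack} R. Pollack, On the $p$-adic $L$-function of a modular
form at a supersingular prime, {\it Duke Math. J.} 118 (2003).

\bibitem{PW} R. Pollack and T. Weston, On anticyclotomic
$\mu$-invariants of modular forms, {\it Compos. Math.} 147 (2011).

\bibitem{Rubin} K. Rubin, {\it Euler systems}, Ann. of Math. Studies
147, Princeton University Press, 2000.

\bibitem{largep} {\it On Greenberg's conjecture for elliptic curves},
preprint, arXiv:2612.29268 (2026).

\end{thebibliography}

\end{document}
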